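\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sZ}{\mathcal{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Steenbrink-type vanishing without classification]{Steenbrink-type vanishing for surfaces without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Steenbrink vanishing; surface singularities; Cartier operator}
\subjclass[2020]{14F17, 14F10, 14J17}

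\begin{document}

\begin{abstract}
Kawakami proved Steenbrink-type vanishing for $F$-pure surface pairs and for log canonical surface pairs in characteristic $p>5$. We give a short proof from first principles, which uses no classification of singularities and no covers. The Cartier operator reduces the theorem to a statement about the poles of exact one-forms. That statement follows from linear algebra in the $F$-pure case and from negative definiteness in the log canonical case.
\end{abstract}

\maketitle

\section{Introduction}

Differential forms on a singular variety are controlled by vanishing theorems on its resolutions. For log canonical (lc) pairs in characteristic zero, a basic result of this kind is due to Greb--Kebekus--Kov\'acs--Peternell.

\begin{thm}[{\cite[Theorem 14.1]{GKKP}}]\label{thm:GKKP}
Let $f\colon Y\to X$ be a log resolution of a complex lc pair $(X,B)$ of dimension $d\geq 2$. Write $B_Y$ for the sum of $f_*^{-1}\lfloor B\rfloor$ and the reduced exceptional divisor. Then $R^{d-1}f_*\Omega_Y^i(\log B_Y)(-B_Y)=0$ for every $i\geq 0$.
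\end{thm}

In characteristic $p>0$ there is a second natural class of pairs. One calls $(X,B)$ \emph{$F$-pure} if, for each $e>0$, the $p^e$-th power map $\sO_X\to F^e_*\sO_X(\lfloor (p^e-1)B\rfloor)$ splits locally. The purpose of this paper is to give a simpler proof of Kawakami's two-dimensional analog of Theorem \ref{thm:GKKP}.

\begin{theo}[{Kawakami \cite{Kaw24}}]\label{thm:main}
Let $X$ be a normal surface over a perfect field of characteristic $p>0$, and let $B$ be an effective $\Q$-divisor on $X$. Assume either that
\begin{enumerate}
\item[\textup{(1)}] $(X,B)$ is lc and $p>5$, or that
\item[\textup{(2)}] $(X,B)$ is $F$-pure.
\end{enumerate}
Given a log resolution $f\colon Y\to X$ of $(X,B)$ with reduced exceptional divisor $E$, put $B_Y\coloneqq f_*^{-1}\lfloor B\rfloor+E$. Then
\[
R^1f_*\Omega^i_Y(\log B_Y)(-B_Y)=0\qquad\text{for every } i\geq 0.
\]
\end{theo}

The proof in \cite{Kaw24} first shows that the vanishing descends along Galois covers of degree prime to $p$. It then produces covers that are toric or Gorenstein, using the classification of lc surface pairs, Hara's classification of $F$-pure surface singularities \cite{Har98a}, and the description of $F$-regular surface singularities as quotients by linearly reductive group schemes. The resulting cases need a toric vanishing theorem, Wahl's results on simple elliptic and cusp singularities \cite{Wah75}, and a comparison of Hirokado's computations \cite{Hir19} with the list of $F$-pure rational double points.

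None of these is used here. Besides textbook facts on surfaces and coherent cohomology, we need only the logarithmic Cartier isomorphism. The cases $i=0$ and $i=2$ are quick, and the case $i=1$ goes through the following criterion.

\begin{theo}\label{thm:criterion}
Let $(X,B)$ be any surface pair over an algebraically closed field of characteristic $p>0$, take $f$ and $B_Y$ as above, and let $x\in X$ be a closed point with $(R^1f_*\sO_Y(-B_Y))_x=0$. Then $R^1f_*\Omega^1_Y(\log B_Y)(-B_Y)$ vanishes at $x$ if and only if Frobenius acts injectively on $H^2_x(\sO_X)/(R^1f_*\sO_Y)_x$.
\end{theo}

\begin{rem}
For a rational singularity and $B=0$, Theorem \ref{thm:criterion} says that the vanishing is equivalent to $F$-injectivity. That the vanishing implies $F$-injectivity was shown in \cite{Kaw24}.
\end{rem}

We outline the argument for $i=1$. By duality, we must show that the sheaf of logarithmic one-forms has no nonzero principal part along $E$. The case $i=0$ forces every such principal part to be closed. The Cartier operator divides pole orders by $p$, so it is enough to rule out exact principal parts. For $F$-pure pairs this is a dimension count. For lc pairs, the leading term of an exact form gives one inequality for its polar divisor on each exceptional curve, and these inequalities force the polar divisor to be zero. The bound $p>5$ comes from $\frac12+\frac13+\frac17<1$.

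Several of the ideas have earlier sources. Computing $H^1_E$ by restricting to exceptional curves is Wahl's method \cite{Wah75}. The effect of the Cartier operator on poles is found in \cite[Section 3]{Har98b}, and Kawakami applied it to the extension of forms in \cite{Kaw22}. Its dual, the nilpotence of the inverse Cartier operator, yields vanishing theorems in dimension $d\geq 3$ in \cite{Kaw25,Kaw26a}; see also \cite{KW24}. The criterion in \cite[Section 3.2]{Kaw26a} requires the Cartier operator to be injective on $R^{d-2}f_*\omega_Y$, which is impossible for $d=2$. The logarithmic extension theorem, a consequence of the vanishing, is proved without classification for $F$-pure surface pairs and $F$-injective surfaces in \cite[Theorems A and C]{Kaw26b}. Our treatment of the $F$-pure case is close in spirit to these works, and our treatment of $i=0$ follows familiar arguments for Du Bois singularities \cite{Sch09,KSS10}.

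The main new step is the numerical argument for the lc case in Subsections \ref{sub:poles} and \ref{sub:lc}. The calculus of twigs on which it rests is classical \cite{Fuj82}. In particular, inequality \eqref{eq:lc} below, which we reprove, is a known property of lc singularities (cf.~\cite{Wah90} and \cite[Section 3.3]{Kol13}). Twigs of determinant prime to $p$ play a related role in Graf's proof of the extension theorem \cite{Gra21}.

\section{Preliminaries}

\subsection{Notation and terminology}
A \emph{pair} $(X,B)$ is a normal variety with an effective $\Q$-divisor. It is \emph{lc} if $K_X+B$ is $\Q$-Cartier and, for every resolution $f\colon Y\to X$, the $\Q$-divisor $\Delta$ defined by
\begin{equation}\label{eq:Delta}
K_Y+\Delta=f^*(K_X+B),\qquad f_*\Delta=B,
\end{equation}
has coefficients at most one. We write $F$ for the absolute Frobenius and abbreviate simple normal crossing to snc. Until Subsection \ref{sub:proof}, we work in the following local situation.

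\begin{conv}\label{conv}
The ground field $k$ is algebraically closed of characteristic $p>0$, and $x$ is a closed point of an affine normal surface $X$. The resolution $f\colon Y\to X$ is an isomorphism over $X\setminus\{x\}$, and $E\coloneqq f^{-1}(x)_{\mathrm{red}}$ is a nonzero snc divisor. We put $U\coloneqq Y\setminus E$. The letter $S$ always denotes an irreducible component of $E$.

Every component of the boundary $B$ passes through $x$. Whenever $B_Y$ appears, $f$ is a log resolution of $(X,B)$. If $(X,B)$ is $F$-pure, we take $X$ so small that the splitting for $e=1$ exists on all of $X$.
\end{conv}

Recall that $E$ is connected and its intersection matrix is negative definite. For a coherent sheaf $\sF$ on $Y$, the space $H^1(Y,\sF)$ is finite-dimensional and $H^2(Y,\sF)=0$.

\subsection{\texorpdfstring{$F$}{F}-pure singularities}
We use $F$-purity only through the next lemma.

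\begin{lem}\label{lem:Fpure}
If $(X,B)$ is $F$-pure, then Frobenius is injective on $H^1(U,\sO_U)$ and on $H^1(U,\sO_U(-B_Y))$.
\end{lem}
\begin{proof}
Since $(p-1)\lfloor B\rfloor\leq\lfloor(p-1)B\rfloor$, the maps $\sO_U\to F_*\sO_U$ and $\sO_U\to F_*\sO_U((p-1)B_Y)$ split. Twisting the second by $-B_Y$ shows that the $p$-th power map $\sO_U(-B_Y)\to F_*\sO_U(-B_Y)$ splits.
\end{proof}

\subsection{Principal parts}
Let $\sF$ be a torsion-free coherent sheaf on $Y$, and put $\sF(*E)\coloneqq j_*j^*\sF$, where $j\colon U\hookrightarrow Y$. As $j$ is affine,
\[
H^0_E(\sF)=0\qquad\text{and}\qquad H^1_E(\sF)=H^0(Y,\sF(*E)/\sF).
\]
Hence $H^1_E$ is left exact on short exact sequences of torsion-free sheaves. An element $\eta\in H^1_E(\sF)$ is a \emph{principal part}: it is represented by local sections with poles along $E$ whose differences are regular.

Now let $\sF$ be locally free. The \emph{polar divisor} of $\eta$ is $Z=\sum z_SS$, where $z_S\geq 0$ is the pole order along $S$ of any local representative on an open set meeting $S$. It is zero only if $\eta=0$. When $z_S>0$, the local representatives glue modulo $\sF(Z-S)$ to the \emph{leading term}
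\[
0\neq\eta_S\in H^0(S,\sF(Z)|_S).
\]
We also have formal duality, which combines Serre duality on the curves $nE$ with the theorem on formal functions (cf.~\cite[Section 2]{Lip78}):
\begin{equation}\label{eq:duality}
H^1_E(\sF)^\vee\cong H^1(Y,\sF^\vee\otimes\omega_Y).
\end{equation}
In particular, $H^1(Y,\Omega^i_Y(\log B_Y)(-B_Y))$ is dual to $H^1_E(\Omega_Y^{2-i}(\log B_Y))$.

The following standard vanishing (cf.~\cite[Theorem 10.4]{Kol13}) illustrates the use of leading terms.

\begin{lem}\label{lem:KV}
Let $L$ be a divisor on $Y$ and $\Theta$ a $\Q$-divisor with coefficients in $[0,1)$ such that $(L+\Theta)\cdot S=0$ for all $S$. Then $H^1_E(\sO_Y(L))=0$. In particular, $H^1_E(\sO_Y)=0$.
\end{lem}
\begin{proof}
Suppose that a principal part has polar divisor $Z\neq0$. Its leading terms give $(Z-\Theta)\cdot S=(Z+L)\cdot S\geq 0$ whenever $z_S>0$. Write $Z-\Theta=P-N$ with $P,N$ effective and without common components. Then $P$ has the same support as $Z$, so $P^2\geq P\cdot N\geq 0$. This contradicts negative definiteness.
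\end{proof}

\subsection{The Cartier operator}
Let $D\geq E$ be a reduced snc divisor on $Y$. Denote by $\sB^i\subset\sZ^i\subset F_*\Omega^i_Y(\log D)$ the sheaves of locally exact forms and of closed forms. We have exact sequences of torsion-free $\sO_Y$-modules
\begin{gather}
0\to\sZ^i\to F_*\Omega_Y^i(\log D)\xrightarrow{d}\sB^{i+1}\to 0,\label{eq:ZB}\\
0\to\sB^i\to\sZ^i\xrightarrow{C}\Omega^i_Y(\log D)\to 0,\label{eq:Cartier}
\end{gather}
the second being the Cartier isomorphism \cite[Theorem 7.2]{Kat70}. Linearity of $C$ means that $C(h^p\alpha)=hC(\alpha)$, and this rule extends $C$ to closed forms with poles along $E$. Note that $\sB^1=d\sO_Y\cong F_*\sO_Y/\sO_Y$ is independent of $D$. Since $F_*$ does not change the underlying abelian sheaf, left exactness gives
\begin{equation}\label{eq:inclusions}
H^1_E(\sB^1)\subset H^1_E(\sZ^1)\subset H^1_E(\Omega^1_Y(\log D)).
\end{equation}

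\begin{lem}\label{lem:pole}
Let $\alpha$ be a closed local section of $\Omega^1_Y(\log D)(*E)$ with pole order $z\geq0$ along $S$, measured in $\Omega^1_Y(\log D)$. Then $C(\alpha)$ has pole order at most $z/p$ along $S$.
\end{lem}
\begin{proof}
Complete at a general point of $S$, with coordinates $t,y$ such that $S=\{t=0\}$, and expand
\[
\alpha=\sum_{n\geq -z}t^n\Bigl(u_n\frac{dt}{t}+v_n\,dy\Bigr),\qquad u_n,v_n\in k[[y]].
\]
Closedness means that $u_n'=nv_n$. If $p\nmid n$, the $n$-th term is therefore $d(t^nu_n/n)$, which $C$ kills. After the finitely many terms with $n<0$ and $p\nmid n$ are removed, what remains is $t^{-p\lfloor z/p\rfloor}\beta$ with $\beta$ a closed logarithmic form. Thus $C(\alpha)=t^{-\lfloor z/p\rfloor}C(\beta)$.
\end{proof}

\section{Local vanishing theorems}

\subsection{The case \texorpdfstring{$i=0$}{i=0}}
This case needs no restriction on $p$.

\begin{prop}\label{prop:zero}
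If $(X,B)$ is lc or $F$-pure, then $H^1(Y,\sO_Y(-B_Y))=0$.
\end{prop}
\begin{proof}
We first check that the restriction
\[
\rho\colon H^1(Y,\sO_Y(-B_Y))\to H^1(U,\sO_U(-B_Y))
\]
is injective. If $B_Y=E$, then $H^0(Y,\sO_Y)\to H^0(E,\sO_E)=k$ is onto. So $H^1(Y,\sO_Y(-E))$ injects into $H^1(Y,\sO_Y)$, which injects into $H^1(U,\sO_U)$ because $H^1_E(\sO_Y)=0$. If $B_Y\neq E$, a section of $\sO_{B_Y}$ supported on $E$ is constant on $E$ and vanishes where $E$ meets $B_Y-E$, so it is zero. Thus $H^0_E(\sO_{B_Y})=H^1_E(\sO_Y)=0$, which gives $H^1_E(\sO_Y(-B_Y))=0$. In both cases $\rho$ is injective.

Suppose that $(X,B)$ is lc, and take $\Delta$ as in \eqref{eq:Delta}. Then $\lfloor\Delta\rfloor\leq B_Y$ with equality on $U$, so $\rho$ factors through $H^1(Y,\sO_Y(-\lfloor\Delta\rfloor))$. This group is zero by \eqref{eq:duality} and Lemma \ref{lem:KV}, applied to $L=K_Y+\lfloor\Delta\rfloor$ and $\Theta=\Delta-\lfloor\Delta\rfloor$.

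Suppose that $(X,B)$ is $F$-pure. By Lemma \ref{lem:Fpure} and the injectivity of $\rho$, Frobenius is injective on $H^1(Y,\sO_Y(-B_Y))$. It is also nilpotent there. Indeed, $E$ supports an $f$-ample divisor by negative definiteness, so Serre vanishing gives a divisor $A$ supported on $E$ with $H^1(Y,\sO_Y(-B_Y-A))=0$. The map $F^e$ factors through this group as soon as $p^eB_Y\geq B_Y+A$.
\end{proof}

\subsection{Reduction to exact forms}
In this subsection, we reduce the case $i=1$ to the vanishing of $H^1_E(\sB^1)$, a group that depends neither on the boundary nor on the resolution.

\begin{prop}\label{prop:reduction}
Assume that $H^1(Y,\sO_Y(-B_Y))=0$. Then
\[
H^1(Y,\Omega^1_Y(\log B_Y)(-B_Y))=0\quad\Longleftrightarrow\quad H^1_E(\sB^1)=0.
\]
\end{prop}
\begin{proof}
Take $D=B_Y$. The group on the left is dual to $V\coloneqq H^1_E(\Omega^1_Y(\log B_Y))$, so \eqref{eq:inclusions} gives the forward implication.

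Conversely, let $H^1_E(\sB^1)=0$. We have $H^1_E(\omega_Y(B_Y))=0$ by the assumption and \eqref{eq:duality}. Since $\sZ^2=F_*\omega_Y(B_Y)$, sequence \eqref{eq:Cartier} gives $H^1_E(\sB^2)=0$, and then \eqref{eq:ZB} gives $H^1_E(\sZ^1)=V$. Now \eqref{eq:Cartier} shows that $C$ induces an injective map $V\to V$. By Lemma \ref{lem:pole}, each element of $V$ is killed by a power of this map. Hence $V=0$.
\end{proof}

\begin{prop}\label{prop:kernel}
The group $H^1_E(\sB^1)$ is the kernel of Frobenius on
\[
Q\coloneqq H^1(U,\sO_U)/H^1(Y,\sO_Y).
\]
It is independent of the resolution, and it vanishes if $(X,B)$ is $F$-pure.
\end{prop}
\begin{proof}
Since $H^1_E(\sO_Y)=H^2(Y,\sO_Y)=0$, we have $H^1(Y,\sO_Y)\subset H^1(U,\sO_U)$ and $Q=H^2_E(\sO_Y)$. The first assertion now follows by taking local cohomology of $0\to\sO_Y\to F_*\sO_Y\to\sB^1\to0$. Blowing up a point of $E$ changes neither $U$ nor $H^1(Y,\sO_Y)$, and any two resolutions become isomorphic after such blow-ups. This proves the second assertion.

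If $(X,B)$ is $F$-pure, Frobenius is injective on $H^1(U,\sO_U)$. As $k$ is perfect, it is then bijective on the finite-dimensional subspace $H^1(Y,\sO_Y)$, and hence injective on the quotient $Q$.
\end{proof}

\subsection{Poles of exact forms}\label{sub:poles}
It remains to prove that $H^1_E(\sB^1)=0$ for lc pairs when $p>5$. The next lemma turns this into a question about intersection numbers. For a component $S$ of genus $g(S)$, put
\[
\nu(S)\coloneqq(E-S)\cdot S,\qquad\kappa(S)\coloneqq(K_Y+E)\cdot S=2g(S)-2+\nu(S).
\]

\begin{lem}\label{lem:ineq}
Let $Z=\sum z_SS$ be the polar divisor of an element $\eta\in H^1_E(\sB^1)$, regarded as a principal part of $\Omega^1_Y(\log E)$. Then
\[
Z\cdot S\geq
\begin{cases}
-\kappa(S)&\text{if $z_S$ is a positive multiple of $p$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lem}
\begin{proof}
If $z_S=0$, this holds because $Z$ is effective. Let $z\coloneqq z_S>0$. The leading term $\eta_S$ is a nonzero section of the middle sheaf in the twisted residue sequence
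\[
0\to\omega_S\otimes\sO_S(E-S+Z)\to\Omega^1_Y(\log E)(Z)|_S\xrightarrow{\mathrm{res}}\sO_S(Z)\to0.
\]
Locally $\eta$ is represented by $dh$, with $h$ a section of $\sO_Y(*E)$. In coordinates as in Lemma \ref{lem:pole}, write $h=\sum_n h_n(y)t^n$. Then
\[
\eta_S=t^{-z}\Bigl(-z\,h_{-z}\frac{dt}{t}+dh_{-z}\Bigr),
\]
and in particular $h_{-z}\neq0$. If $p\nmid z$, the residue of $\eta_S$ is nonzero, so $Z\cdot S\geq0$. If $p\mid z$, the residue is zero, so $\eta_S$ is a nonzero section of the line bundle on the left. Its degree is $\kappa(S)+Z\cdot S$.
\end{proof}

\subsection{The log canonical case}\label{sub:lc}
In this subsection, $(X,B)$ is lc. By Proposition \ref{prop:kernel}, we are free to choose the resolution. Among those allowed by Convention \ref{conv}, we take one for which $E$ has the fewest components. It need not be a log resolution of $(X,B)$.

Call $S$ a \emph{fork} if $\kappa(S)>0$, and assume until Proposition \ref{prop:lc} that a fork exists. As $E$ is connected, a component that is not a fork is then rational with $\nu\in\{1,2\}$. Starting from such a component $T_1$ with $\nu(T_1)=1$, follow the chain $T_1,T_2,\dots$ up to the first fork $S=T_{r+1}$. We call $T=T_1+\dots+T_r$ a \emph{twig at $S$}. Thus $\kappa(T_1)=-1$ and $\kappa(T_i)=0$ for $1<i\leq r$. Distinct twigs are disjoint. The components belonging to no twig form a connected curve, the \emph{core}. A core component that is not a fork has $\kappa=0$ and carries no twig.

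For a twig $T$, we have $b_i\coloneqq-T_i^2\geq2$ for $1\leq i\leq r$, since contracting a $(-1)$-curve of $T$ would leave $E$ snc. Define integers by
\begin{equation}\label{eq:recursion}
m_0=0,\qquad m_1=1,\qquad m_{i+1}=b_im_i-m_{i-1}\quad(1\leq i\leq r).
\end{equation}
They are strictly increasing, so the \emph{determinant} $d_T\coloneqq m_{r+1}$ is at least $2$. Put $M_T\coloneqq\sum_{i=1}^r m_iT_i$ and, for each core component $S$,
\[
S^*\coloneqq S+\sum_{T\text{ at }S}\frac{M_T}{d_T}.
\]
By \eqref{eq:recursion}, $S^*$ is orthogonal to every component of every twig.

\begin{lem}\label{lem:negativity}
Let $W=\sum w_SS$ be an effective $\Q$-divisor supported on $E$. If $W\cdot S^*\geq0$ for every core component $S$, then $W$ is supported on the twigs. In particular, all the numbers $W\cdot S^*$ are zero.
\end{lem}
\begin{proof}
Put $W^*\coloneqq\sum w_SS^*$, summed over the core. As $W-W^*$ is supported on the twigs, $(W^*)^2=W\cdot W^*\geq0$. Negative definiteness gives $W^*=0$.
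\end{proof}

\begin{lem}\label{lem:six}
Every core component $S$ satisfies
\[
\kappa(S)\leq\sum_{T\text{ at }S,\ d_T\leq6}\frac1{d_T}.
\]
\end{lem}
\begin{proof}
We first prove the inequality with all twigs at $S$ included:
\begin{equation}\label{eq:lc}
(K_Y+E)\cdot S^*=\kappa(S)-\sum_{T\text{ at }S}\frac1{d_T}\leq0.
\end{equation}
Suppose that it fails for $S_0$. Every other core component $S$ satisfies $(K_Y+E)\cdot S^*\geq0$. This is clear if $S$ is not a fork. If $S$ is a fork, it meets another component of the connected core, so it carries at most $\nu(S)-1\leq\kappa(S)+1$ twigs. These contribute at most $(\kappa(S)+1)/2\leq\kappa(S)$ to the sum.

Since $(X,B)$ is lc, the exceptional $\Q$-divisor $G\coloneqq E+f_*^{-1}B-\Delta$ is effective. For every core component $S$, we now have
\[
G\cdot S^*=(K_Y+E+f_*^{-1}B)\cdot S^*\geq(K_Y+E)\cdot S^*\geq0,
\]
and the last inequality is strict for $S_0$. This contradicts Lemma \ref{lem:negativity} and proves \eqref{eq:lc}.

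We are done unless some twig at $S$ has determinant at least $7$. In that case $S$ is a fork with at most $\nu(S)\leq\kappa(S)+2$ twigs, so \eqref{eq:lc} gives $\kappa(S)\leq\frac{\kappa(S)+1}{2}+\frac17$. Hence $\kappa(S)=1$. There are at most two other twigs at $S$, and they contribute at least $\frac67>\frac12+\frac13$. So there are exactly two, both of determinant $2$, and they alone contribute $1=\kappa(S)$.
\end{proof}

\begin{prop}\label{prop:lc}
If $(X,B)$ is lc and $p>5$, then $H^1_E(\sB^1)=0$.
\end{prop}
\begin{proof}
Let $Z$ be a polar divisor as in Lemma \ref{lem:ineq}. By \eqref{eq:inclusions}, it suffices to show that $Z=0$. The lemma gives $Z\cdot S\geq0$ whenever $S$ is not a fork. So if $Z$ contains no fork, then $Z^2\geq0$ and $Z=0$. We may therefore assume that $E$ has a fork, and by Lemma \ref{lem:negativity} it is enough to prove
\[
Z\cdot S^*=Z\cdot S+\sum_{T\text{ at }S}\frac{Z\cdot M_T}{d_T}\geq0
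\]
for every core component $S$. Each $Z\cdot M_T$ is a nonnegative integer. Thus Lemma \ref{lem:ineq} gives the inequality unless $z_S$ is a positive multiple of $p$, which we now assume.

We claim that $Z\cdot M_T\geq1$ for every twig $T$ at $S$ with $p\nmid d_T$. Otherwise $Z\cdot T_i=0$ for $1\leq i\leq r$. The coefficients of $Z$ along the twig then obey the recursion \eqref{eq:recursion}, so $z_{T_i}=m_iz_{T_1}$ and $z_S=d_Tz_{T_1}$. Thus $z_{T_1}$ is a positive multiple of $p$. Lemma \ref{lem:ineq} now gives $Z\cdot T_1\geq-\kappa(T_1)=1$, a contradiction.

Since $p>5$, the claim applies whenever $d_T\leq6$. Lemmas \ref{lem:ineq} and \ref{lem:six} yield
\[
Z\cdot S^*\geq-\kappa(S)+\sum_{T\text{ at }S,\ d_T\leq6}\frac1{d_T}\geq0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:criterion}}\label{sub:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
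The ground field is perfect, so extension to its algebraic closure preserves normality, log resolutions, discrepancies, and splittings of Frobenius. By flat base change, and after passing to a connected component, we may assume that the field is algebraically closed. The higher direct images vanish wherever $f$ is an isomorphism. Shrinking $X$ around one of the finitely many other points, we arrive at Convention \ref{conv}, and we have to show that $H^1(Y,\Omega^i_Y(\log B_Y)(-B_Y))=0$.

For $i>2$ the sheaf is zero. For $i=2$ the group is dual to $H^1_E(\sO_Y)$, which vanishes by Lemma \ref{lem:KV}. The case $i=0$ is Proposition \ref{prop:zero}. Given this, Proposition \ref{prop:reduction} reduces the case $i=1$ to $H^1_E(\sB^1)=0$. That holds by Proposition \ref{prop:lc} under (1), and by Proposition \ref{prop:kernel} under (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
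If $f$ is an isomorphism over $x$, then $X$ is smooth at $x$ and both conditions hold. Otherwise we may adopt Convention \ref{conv}. Since $H^1(U,\sO_U)=H^2_x(\sO_X)$, the assertion follows from Propositions \ref{prop:reduction} and \ref{prop:kernel}.
\end{proof}

\begin{thebibliography}{Kaw26b}

\bibitem[Fuj82]{Fuj82}
T.~Fujita, \emph{On the topology of non-complete algebraic surfaces}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{29} (1982), 503--566.

\bibitem[Gra21]{Gra21}
P.~Graf, \emph{Differential forms on log canonical spaces in positive characteristic}, J. London Math. Soc. (2) \textbf{104} (2021), 2208--2239.

\bibitem[GKKP]{GKKP}
D.~Greb, S.~Kebekus, S.~J. Kov\'acs, and T.~Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{114} (2011), 87--169.

\bibitem[Har98a]{Har98a}
N.~Hara, \emph{Classification of two-dimensional $F$-regular and $F$-pure singularities}, Adv. Math. \textbf{133} (1998), 33--53.

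\bibitem[Har98b]{Har98b}
N.~Hara, \emph{A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. \textbf{120} (1998), 981--996.

\bibitem[Hir19]{Hir19}
M.~Hirokado, \emph{Further evaluation of Wahl vanishing theorems for surface singularities in characteristic $p$}, Michigan Math. J. \textbf{68} (2019).

\bibitem[Kat70]{Kat70}
N.~M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{39} (1970), 175--232.

\bibitem[Kaw22]{Kaw22}
T.~Kawakami, \emph{Extendability of differential forms via Cartier operators}, arXiv:2207.13967.

\bibitem[Kaw24]{Kaw24}
T.~Kawakami, \emph{Steenbrink-type vanishing for surfaces in positive characteristic}, arXiv:2402.08153.

\bibitem[Kaw25]{Kaw25}
T.~Kawakami, \emph{On Steenbrink vanishing for rational singularities in positive characteristic}, arXiv:2507.04838.

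\bibitem[Kaw26a]{Kaw26a}
T.~Kawakami, \emph{Local vanishing for $F$-pure threefolds}, arXiv:2604.14760.

\bibitem[Kaw26b]{Kaw26b}
T.~Kawakami, \emph{Differential forms on $F$-singularities}, arXiv:2612.29849.

\bibitem[KW24]{KW24}
T.~Kawakami and J.~Witaszek, \emph{Higher $F$-injective singularities}, arXiv:2412.08887.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics, vol.~200, Cambridge University Press, 2013.

\bibitem[KSS10]{KSS10}
S.~J. Kov\'acs, K.~Schwede, and K.~E. Smith, \emph{The canonical sheaf of Du Bois singularities}, Adv. Math. \textbf{224} (2010), 1618--1640.

\bibitem[Lip78]{Lip78}
J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. (2) \textbf{107} (1978), 151--207.

\bibitem[Sch09]{Sch09}
K.~Schwede, \emph{$F$-injective singularities are Du Bois}, Amer. J. Math. \textbf{131} (2009), 445--473.

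\bibitem[Wah75]{Wah75}
J.~Wahl, \emph{Vanishing theorems for resolutions of surface singularities}, Invent. Math. \textbf{31} (1975), 17--41.

\bibitem[Wah90]{Wah90}
J.~Wahl, \emph{A characteristic number for links of surface singularities}, J. Amer. Math. Soc. \textbf{3} (1990), 625--637.

\end{thebibliography}

\end{document}
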